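\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sign changes without Dirichlet series]{Sign changes in half integral weight without Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier and Kohnen proved that the coefficients $a(tp^{2m})$ of a half integral weight Hecke eigenform with $a(t)\neq0$ change sign infinitely often, for all but finitely many primes $p$. We give a proof in which the inequality $x+\rho^2/x\geq 2\rho$ replaces the whole analytic part of their argument. We also derive their theorems on arbitrary cusp forms without $L$-functions and without any unproved hypothesis.
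\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a cusp form of weight $k+1/2$ and level $N$ whose Fourier coefficients $a(n)$ are real and not all zero. In weight $3/2$, assume that $f$ is orthogonal to the unary theta functions. By Knopp, Kohnen and Pribitkin \cite{KKP}, each sign occurs infinitely often among the $a(n)$.

Bruinier and Kohnen \cite{BK} found sign changes in much thinner sequences. Their main theorem says that if $f$ is a Hecke eigenform and $t$ is square-free with $a(t)\ne0$, then $(a(tp^{2m}))_m$ changes sign infinitely often for all but finitely many primes $p$. They sum the Dirichlet series of this sequence as an Euler factor, and apply Landau's theorem to see that a sequence of eventually constant sign produces a real pole. Deligne's bound then forces $\sqrt p$ into the field of Hecke eigenvalues, which can happen only finitely often. Kohnen, Lau and Wu \cite{KLW} obtained quantitative versions from a trigonometric formula for the coefficients, and Amri \cite{Am} treated complex characters.

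In this note we prove the theorem, including the bound of \cite{BK} for the number of exceptional primes, by looking at quotients of consecutive terms (Theorem \ref{main}). No generating series, factorization of the Hecke polynomial or formula for the coefficients is needed. Passing to quotients is the Riccati substitution, a classical tool in the oscillation theory of difference equations, see \cite[Chapter 7]{El}. The arithmetic input is the same as in \cite{BK}, and the closing observation about $\sqrt p$ is theirs. In particular we still use Deligne's bound. Such an estimate cannot be avoided, since the theorem itself implies the upper bound $\lambda_p<2p^{k-1/2}$ for almost all Hecke eigenvalues (Remark \ref{converse}).

The other theorems of \cite{BK} concern forms that need not be eigenforms, and their proofs use Landau's theorem and the Rankin--Selberg method. One gives sign changes of $(a(tn^2))_n$ under Chowla's conjecture, a hypothesis later removed by Kohnen \cite{Ko}. The other two give sign changes as $t$ varies. For completeness we recover all three (Theorems \ref{general} and \ref{vary}). The main tool is a linear relation with non-negative weights between Fourier coefficients. It rests on an idea of Poincar\'e \cite{Po} and Meissner \cite{Me}: a real polynomial without positive roots has a non-zero multiple with non-negative coefficients. We refer to \cite{BG} for the oscillation of general recurrent sequences, and to \cite{HKKL}, \cite{DS} for much deeper results on square-free indices.

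Section 2 lists the facts we quote and states the theorems. The proofs are in Section~3, and Section 4 illustrates them.

\section{Notation and statement of results}

Our notation follows \cite{BK}. Thus $\N=\{1,2,\dots\}$, the square-free elements of $\N$ form the set $\D$, and $q=e^{2\pi iz}$. A real sequence has \emph{infinitely many sign changes} if it has infinitely many positive and infinitely many negative terms.

Fix $k,N\in\N$ with $4\mid N$ and a Dirichlet character $\chi$ modulo $N$, and put $\chi^*=\leg{-4}{\cdot}^k\chi$. Let $S_{k+1/2}(N,\chi)$ be Shimura's space of cusp forms \cite{Sh}. By $S^*_{k+1/2}(N,\chi)$ we mean the whole space if $k\geq2$, and the subspace orthogonal to the unary theta functions if $k=1$. In all that follows,
\[
f=\sum_{n\geq1}a(n)q^n\in S^*_{k+1/2}(N,\chi)
\]
is non-zero and has real coefficients. Then $\chi$ is real, because $f(z)=\overline{f(-\bar z)}$ also has character $\bar\chi$.

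We quote two standard facts. First, for a prime $p\nmid N$ the $n$-th coefficient of $f|T(p^2)$ is
\begin{equation}\label{hecke}
a(p^2n)+\chi^*(p)\leg{n}{p}p^{k-1}a(n)+p^{2k-1}a(n/p^2),
\end{equation}
where $a(n/p^2)=0$ unless $p^2\mid n$. The same formula holds for every form in $S_{k+1/2}(N,\chi)$, see \cite[Theorem 1.7]{Sh}.

Secondly, let $g\in S^*_{k+1/2}(N,\chi)$ be a \emph{Hecke eigenform}, that is, $g\ne0$ and $g|T(p^2)=\lambda_pg$ for all $p\nmid N$. By the Shimura correspondence \cite{Sh}, \cite{Ni}, \cite{Ci}, the $\lambda_p$ are the eigenvalues of the operators $T(p)$ on a cuspidal eigenform of weight $2k$ for $\Gamma_0(N/2)$. Hence they are real, they generate a number field $K_g$ (see \cite[Section 3.5]{ShB}), and they satisfy Deligne's bound \cite[Th\'eor\`eme 8.2]{De}
\begin{equation}\label{deligne}
|\lambda_p|\leq 2p^{k-1/2}.
\end{equation}

The main theorem and its supplement are Theorem 2.2 and Remark 2.3 of \cite{BK}.

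\begin{theorem}[Bruinier--Kohnen]\label{main}
Let $f$ be a Hecke eigenform, and let $t\in\D$ satisfy $a(t)\neq0$. Then $(a(tp^{2m}))_{m\in\N}$ has infinitely many sign changes for every prime $p\nmid N$, with finitely many exceptions.
\end{theorem}

\begin{remark}\label{count}
If there are $s$ exceptional primes, then $2^s$ divides $[K_f:\Q]$.
\end{remark}

In the next two theorems $f$ need not be an eigenform. The first contains Theorem 2.1 of \cite{BK} in the unconditional form of \cite{Ko}.

\begin{theorem}\label{general}
For every prime $p\nmid N$ outside a finite set depending only on $k$, $N$ and $\chi$, there is an $L\in\N$ with the following property: whenever $a(n)\neq0$, one of
\[
a(np^2),\ a(np^4),\ \dots,\ a(np^{2L})
\]
has the sign opposite to that of $a(n)$. In particular, for each $t\in\D$ the sequence $(a(tn^2))_{n\in\N}$ either vanishes identically or has infinitely many sign changes.
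\end{theorem}

The second is Theorem 2.5 of \cite{BK}. The case $r=0$ is their Theorem 2.4.

\begin{theorem}[Bruinier--Kohnen]\label{vary}
Given $r\geq0$ distinct primes $p_j\nmid N$ and signs $\eps_j$, put
\[
\D'=\Big\{t\in\D:\ \leg{t}{p_j}=\eps_j\text{ for }1\leq j\leq r\Big\}.
\]
One can choose $n_t\in\N$ so that $(a(tn_t^2))_{t\in\D'}$ has infinitely many sign changes.
\end{theorem}

\section{Proofs}

For a prime $p\nmid N$ we write $\rho=p^{k-1/2}$.

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{count}]
Put $b_m=a(tp^{2m})$. The middle term of \eqref{hecke} vanishes when $p\mid n$, so
\begin{equation}\label{rec}
b_{m+1}+\rho^2b_{m-1}=\lambda_pb_m\qquad(m\geq1).
\end{equation}
No two consecutive $b_m$ vanish, for otherwise \eqref{rec}, read backwards, would give $b_0=0$.

Let $p$ be exceptional. Changing the sign of $f$ if necessary, we have $b_m\geq0$ for all large $m$. In fact $b_m>0$ for all large $m$, since by \eqref{rec} a zero between two non-negative terms forces both to vanish. So for large $m$ the quotients $x_m=b_m/b_{m-1}$ are positive. Dividing \eqref{rec} by $b_m$ and using $x_m+\rho^2/x_m\geq2\rho$, we get
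\[
x_{m+1}=\lambda_p-\frac{\rho^2}{x_m}\leq x_m-(2\rho-\lambda_p).
\]
A positive sequence cannot drop by a fixed positive amount at every step. Hence $\lambda_p\geq2\rho$.

By \eqref{deligne} equality holds, and so $\sqrt p=\lambda_p/(2p^{k-1})$ lies in $K_f$. The square roots of any $s$ exceptional primes thus generate a subfield of $K_f$ of degree $2^s$. Therefore $2^s$ divides $[K_f:\Q]$, which proves both assertions.
\end{proof}

\begin{remark}\label{converse}
Conversely, suppose that $\lambda_p\geq2\rho$. Then \eqref{hecke} with $n=t$ gives $x_1\geq\lambda_p-p^{k-1}\geq\rho$. Moreover $x_m\geq\rho$ implies $x_{m+1}=\lambda_p-\rho^2/x_m\geq\rho$. So all $b_m$ have the same sign. Using only \eqref{hecke}, we have therefore shown that
\begin{equation}\label{criterion}
(a(tp^{2m}))_m\text{ has infinitely many sign changes}\iff\lambda_p<2p^{k-1/2}.
\end{equation}
Thus every proof of Theorem \ref{main} yields the upper Ramanujan--Petersson bound for almost all $\lambda_p$.
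\end{remark}

The rest of this section deals with arbitrary cusp forms and is not needed for Theorem~\ref{main}. We use in addition that, for real $\chi$, the operators $T(p^2)$ with $p\nmid N$ commute, preserve $S^*_{k+1/2}(N,\chi)$, and are self-adjoint for the Petersson product $\langle\cdot,\cdot\rangle$. We normalize this product so that it does not depend on the congruence subgroup used to compute it.

\begin{proof}[Proof of Theorem \ref{general}]
Fix a basis $f_1,\dots,f_d$ of $S^*_{k+1/2}(N,\chi)$ consisting of Hecke eigenforms, with eigenvalues $\lambda_{j,p}$. Discard the finitely many primes whose square root lies in some $K_{f_j}$. For any other $p\nmid N$ the inequality \eqref{deligne} is strict. So $X^2-\lambda_{j,p}X+\rho^2$ has roots $\alpha_j=\rho e^{i\theta_j}$ and $\bar\alpha_j$ with $0<\theta_j<\pi$.

Let $h_j\in\N$ be minimal with $h_j\theta_j\geq\pi/2$. Then $h_j\theta_j<\pi$, so $\re(\alpha_j^{h_j})\leq0$. The polynomial
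\[
\sum_{m=0}^Lc_mX^m=\prod_{j=1}^d\Big(X^{2h_j}-2\re(\alpha_j^{h_j})X^{h_j}+\rho^{2h_j}\Big)
\]
vanishes at every $\alpha_j$ and $\bar\alpha_j$, all $c_m$ are non-negative, and $c_0>0$.

The recursion \eqref{rec} holds for each $f_j$, with any $n\in\N$ in place of $t$. Hence $(a(np^{2m}))_{m\geq0}$ is a linear combination of the sequences $(\alpha_j^m)$ and $(\bar\alpha_j^m)$, and
\begin{equation}\label{relation}
c_0a(n)+c_1a(np^2)+\dots+c_La(np^{2L})=0\qquad(n\in\N).
\end{equation}
If the first summand is non-zero, another one has the opposite sign. The last assertion of the theorem follows by iteration.
\end{proof}

For Theorem \ref{vary} we must find non-zero coefficients in enough square classes. Let $M$ be a multiple of $N$, let $p\nmid M$ be prime, and let $\eps=\pm1$. For $g\in S_{k+1/2}(M,\chi)$, let $g_{p,\eps}$ be the part of the Fourier series of $g$ supported on the $n$ with $\leg np=\eps$. It is a combination of two twists of $g$ by characters modulo $p$, and lies in $S_{k+1/2}(Mp^2,\chi)$, see \cite[Section 2]{Br}. The following identity takes over the role played in \cite{BK} by the closely related Lemma 1 of \cite{Br}.

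\begin{proposition}\label{twist}
We have
\[
\langle g_{p,\eps},g\rangle=\frac{p-1}{2p}\left(\langle g,g\rangle+\eps\chi^*(p)\frac{\langle g|T(p^2),g\rangle}{p^k+p^{k-1}}\right).
\]
\end{proposition}

\begin{proof}
Put $\zeta=e^{2\pi i/p}$, $G=\sum_{h=1}^{p-1}\leg hp\zeta^h$ and $g_h(z)=g(z+h/p)$. By definition, $g|T(p^2)$ is the sum of the $p^2+p$ functions $\chi(\gamma)\,\tilde g|\gamma$. Here $\tilde g(z)=p^{-2}g(z/p^2)$, the matrix $\gamma$ runs through $(\Gamma_0(M)\cap\Gamma^0(p^2))\backslash\Gamma_0(M)$ and acts in weight $k+1/2$ with the theta multiplier, and $\chi(\gamma)$ is the value of $\chi$ at its lower right entry. These functions are computed in the proof of \cite[Theorem 1.7]{Sh}. They are the individual terms of
\[
g|T(p^2)=\sum_{v=0}^{p^2-1}p^{-2}g\Big(\frac{z+v}{p^2}\Big)+\sum_{h=1}^{p-1}\frac{\chi^*(p)p^{k-1}}{G}\leg hp g_h(z)+p^{2k-1}g(p^2z).
\]
The action of $\gamma$ is unitary and $\chi(\gamma)\,g|\gamma=g$. Hence all $p^2+p$ terms have the same scalar product with $g$. For the middle terms this says
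\[
\langle g_h,g\rangle=\leg hp\frac Gp\,A\quad(0<h<p),\qquad\text{where }A=\chi^*(p)\frac{\langle g|T(p^2),g\rangle}{p^k+p^{k-1}}.
\]
The part of $g$ supported on $n\equiv u\pmod p$ is $\frac1p\sum_{h=0}^{p-1}\zeta^{-uh}g_h$. Since $\sum_h\leg hp\zeta^{-uh}=\leg up\bar G$ and $|G|^2=p$, its scalar product with $g$ equals $\frac1p\big(\langle g,g\rangle+\leg upA\big)$. Now sum over the $(p-1)/2$ classes $u$ with $\leg up=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vary}]
Call $g\in S_{k+1/2}(M,\chi)$ \emph{tempered} if it is a sum of common eigenforms of the $T(\ell^2)$, $\ell\nmid M$, whose eigenvalues satisfy \eqref{deligne}. If $g\neq0$ is tempered and $p\nmid M$, then
\[
|\langle g|T(p^2),g\rangle|\leq2p^{k-1/2}\langle g,g\rangle<(p^k+p^{k-1})\langle g,g\rangle,
\]
so $g_{p,\eps}\neq0$ by Proposition \ref{twist}. By \eqref{hecke}, the map $g\mapsto g_{p,\eps}$ commutes with $T(\ell^2)$ for $\ell\nmid Mp$. Thus $g_{p,\eps}$ is tempered of level $Mp^2$.

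Starting from $f$ and treating one prime at a time, we find an $n$ with $a(n)\neq0$ whose Legendre symbols take prescribed values $\pm1$ at any finite set of primes not dividing $N$. The square-free part of $n$ has the same symbols. Prescribe $\eps_j$ at $p_j$, and take all $2^s$ choices of signs at $s$ further primes. This gives $2^s$ different $t\in\D'$ for which $(a(tn^2))_n$ is not identically zero. As $s$ is arbitrary, there are infinitely many such $t$.

By Theorem \ref{general}, each of these sequences takes both signs. Choose $n_t$ so that the signs of $a(tn_t^2)$ alternate along these $t$, and put $n_t=1$ for the remaining $t\in\D'$.
\end{proof}

\section{Examples}

Consider first the eigenform
\[
\delta=q-56q^4+120q^5-240q^8+9q^9+\cdots
\]
of weight $13/2$ and level $4$ from \cite{KZ}, which also serves as an example in \cite{BK}. Its eigenvalues are the values $\tau(p)$ of Ramanujan's function. Thus $K_\delta=\Q$, and no odd prime is exceptional. For $t=1$ and $p=3$ we have $\lambda_3=252$ and $\rho^2=3^{11}$. The first two quotients are $x_1=9$ and $x_2=252-3^9=-19431$, so $a(81)=-174879$ is already negative.

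A root $\alpha$ of $X^2-252X+3^{11}$ satisfies $2\re(\alpha^2)=252^2-2\cdot3^{11}=-290790$. For the single form $\delta$, the argument leading to \eqref{relation} therefore gives
\[
3^{22}a(n)+290790\,a(3^4n)+a(3^8n)=0\qquad(n\in\N).
\]

Next let $\psi=\leg{-4}{\cdot}$, and consider the unary theta function $\sum_{n\in\Z}\psi(n)nq^{n^2}$ of weight $3/2$. Its eigenvalues $\lambda_p=\psi(p)(p+1)$ violate \eqref{deligne}, but \eqref{criterion} still applies. It gives sign changes exactly when $p\equiv3\pmod4$, in agreement with $a(p^{2m})=2\psi(p)^mp^m$. So the theta functions have to be excluded from Theorem \ref{main}.

\end{document}
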